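# Absence of Flux-Line Stiffness in the Three-Dimensional Gauge Glass with a Finite Screening Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evidence that screening removes the vortex glass phase in three dimensions is numerical, and the best of it concerns zero screening length. We prove the absence of flux-line stiffness at a small nonzero screening length $\lambda$, for both the cosine and the Villain interaction. For $T\ge T_0=12\pi^2\lambda^2/\ln(10^{-4}/\lambda)$, the free energy of every sample is a convex function of the flux through it. The free energy of adding a flux line, plus that of removing one, then has mean absolute value exactly $4\pi^2\lambda^2(L+1)/L^2$, so $\theta=-1$. As $\lambda\to0$, $T_0$ becomes a vanishing fraction of the transition temperature of the clean system. Temperatures below $T_0$ remain open.

---

Can point defects pin the flux lines of a type-II superconductor so firmly that a true superconducting phase, the vortex glass [1], exists at nonzero temperature? Bokil and Young [2] argued that they cannot, once the screening of the vortex interaction is included. They found that the domain wall energy of the screened gauge glass decreases with the size $L$, for $L\le4$.

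Larger sizes have been reached mainly in the limit $\lambda\to0$, where vortices interact only on a single link. In that limit Wengel and Young [3] saw no transition down to about a fifth of the clean $T_c$. Kisker and Rieger [4] found from exact ground states with $L\le48$ that an extra flux line costs an energy of order $L^\theta$, with $\theta=-0.95\pm0.03$. Pfeiffer and Rieger [5] extended this to an applied field. For $\lambda>0$ there are simulations [6,7], but we know of no proof. Continuity in $\lambda$ does not give one, because the extra interaction is extensive while the energy of interest tends to zero.

The purpose of this paper is to give a proof with $\lambda>0$ held fixed as $L\to\infty$. The disorder average of the flux-line free energy is fixed by the statistical tilt symmetry [8]. That symmetry holds in a glass too, because large values of either sign can cancel in the average. Our main result is that negative values never occur. For purely on-site interactions this follows from the theory of Lorentzian polynomials [9], which has been applied to integer flows in Refs. [10]. The new step is to write two replicas of the model with $\lambda>0$ as a positive mixture of models to which that theory applies.

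The Hamiltonian is that of Ref. [2], with charge $e=1/\lambda$:

$$
\mathcal H=-\sum_{\langle I,J\rangle}\cos(\phi_I-\phi_J-A_{IJ}-\lambda^{-1}\mathcal A_{IJ})+\frac12\sum_\square(\nabla\times\mathcal A)^2 . \tag{1}
$$

In the gauge glass the quenched $A_{IJ}$ are independent and uniform on $[0,2\pi)$. Write the argument of the cosine as $2\pi(j-M)$, with $M$ an integer and $-\frac12<j\le\frac12$. Taking the curl gives $\nabla\times\mathcal A=2\pi\lambda(n-b-\nabla\times j)$. Here $n=\nabla\times M$ is the integer vorticity and $b=\nabla\times A/2\pi$. Both live on the links of the dual lattice, while $j$ lives on its plaquettes.

We work on the dual lattice and let flux enter through the bottom of the sample and leave through the top. The sites are $\{1,\dots,L\}^3$, with $L\ge3$, together with a site $s$ joined to the whole bottom layer and a site $t$ joined to the whole top layer. The plaquettes are the elementary squares and the triangles containing $s$ or $t$.

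Let $\partial p$ be the unit flow round the plaquette $p$, and put $Cj=\sum_pj_p\,\partial p$. Thus $b=CA/2\pi$. A plaquette has at most four links and a link lies in at most four plaquettes, so $\|C\|^2\le16$. The partition function with prescribed sources $\rho$ of vortex lines is

$$
Z(\rho)=\sum_{n:\ \mathrm{div}\,n=\rho}\int\prod_p\mu(dj_p)\;w(n-b-Cj),\qquad
w(q)=\exp\!\left(-\tfrac12\beta|q|^2\right),\qquad \beta=\frac{4\pi^2\lambda^2}{T}. \tag{2}
$$

For the cosine, $\mu$ is the probability measure proportional to $\exp(T^{-1}\cos2\pi j)\,dj$ on $(-\frac12,\frac12]$. For the Villain interaction it is the centered Gaussian of variance $T/4\pi^2$. Integrating over $j$ then gives the screened energy $2\pi^2\lambda^2\,q\cdot(1+\lambda^2CC^{\mathsf T})^{-1}q$, with $q=n-b$.

We need only that $\mu$ is symmetric and that, for integer $k$,

$$
0\le1-\hat\mu(k)\le Tk^2,\qquad \hat\mu(k)=\int\cos(2\pi kj)\,\mu(dj). \tag{3}
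$$

In the Villain case $\hat\mu(k)=\exp(-Tk^2/2)$. For the cosine, (3) follows from $1-\cos k\vartheta\le k^2(1-\cos\vartheta)$ and the Bessel function bound $I_1(z)/I_0(z)\ge1-1/z$ [11].

Sources are placed on a pair of sites $x,y$. Either $(x,y)=(s,t)$, or $x$ and $y$ are at least three lattice steps apart and lie in layers $2,\dots,L-1$. The second case describes a pair of magnetic monopoles. We call $s,t,x,y$ *terminals* and all other sites *ordinary*. No link or plaquette contains two terminals. An ordinary site lies on at most 6 links and 12 plaquettes.

Let $\delta_x$ be the unit vector at $x$, and define

$$
\eta=\delta_x-\delta_y,\qquad F_{xy}(k)=-T\ln Z(k\eta),\qquad
\Delta_{xy}(k)=F_{xy}(k+1)+F_{xy}(k-1)-2F_{xy}(k). \tag{4}
$$

For $(s,t)$ we drop the subscripts, and $k$ is the number of flux quanta through the sample.

As in Ref. [4], the defect is a flux line crossing the system. The quantity $\Delta(k)$ is the cost of adding one line plus the cost of removing one. It is unchanged by an applied field, which adds to $F$ a term linear in $k$. In a field for which $k$ is the most probable flux, each of the two costs lies between $0$ and $\Delta(k)$. In a clean superconductor $\Delta(0)$ grows like $L$. In a vortex glass one expects $|\Delta|\sim L^\theta$ with $\theta>0$.

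Our results hold under the condition

$$
\lambda\exp(3\beta)\le10^{-4},\qquad\text{that is,}\qquad \lambda<10^{-4}\ \text{ and }\ T\ge T_0=\frac{12\pi^2\lambda^2}{\ln(10^{-4}/\lambda)} . \tag{5}
$$

**Theorem.** *Assume (5). For every $L$, every real link field $b$ and every integer $k$, we have $\Delta_{xy}(k)\ge0$.*

There are four consequences, in which $[\cdots]_{\rm av}$ is the average over the gauge glass disorder.

(a) For every $k$,

$$
\big[\,|\Delta(k)|\,\big]_{\rm av}=4\pi^2\lambda^2\,\frac{L+1}{L^2}. \tag{6}
$$

(b) In *any single sample*, with any $b$, the mean of $|\Delta(k)|$ over $L^2$ consecutive values of $k$ also equals the right side of (6).

(c) For monopoles, $[\,|\Delta_{xy}(0)|\,]_{\rm av}\le{\rm const}\cdot\lambda^2$, uniformly in $L$ and in the separation. In this sense they are deconfined.

(d) Fix $k$ and $0<\epsilon<1$, and let $m=\lfloor(\epsilon L^2/\beta(L+1))^{1/2}\rfloor$. Take an applied field, depending on the sample, in which $k$ is the most probable flux. For a fraction at least $1-\epsilon$ of the samples, no value of the flux then has thermal probability above $3/(2m+1)$. The flux is therefore spread over at least of order $\sqrt{L/\beta}$ values.

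We prove the theorem in four steps and then derive (a)–(d).

The first step is to eliminate the supercurrents $j$. A direct expansion in $j$ has unbounded terms, because $n$ is unbounded. We avoid this by averaging each term over small vortex loops.

Define $D_pf(q)=\int\mu(dj)f(q-j\,\partial p)-f(q)$, and put $D_Q=\prod_{p\in Q}D_p$ for a set $Q$ of plaquettes. The integral in (2) equals $\sum_QD_Qw(q)$, with $q=n-b$.

Call two plaquettes adjacent if they share an ordinary site. A *polymer* $\Gamma$ is a nonempty connected set of plaquettes, and two polymers are *compatible* if they share no ordinary site. Compatible polymers have no common link. Since $w$ is a product over links, $D_Qw/w$ is the product of $D_\Gamma w/w$ over the components $\Gamma$ of $Q$.

Let $\Lambda_\Gamma$ be the lattice generated by the $\partial p$ with $p\in\Gamma$. Adding $\ell\in\Lambda_\Gamma$ to $n$ changes neither ${\rm div}\,n$ nor the factors of the other components. In the sum over $n$ we may therefore replace each $D_\Gamma w/w$, one at a time, by

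$$
g_\Gamma(q)=\frac{\sum_{\ell\in\Lambda_\Gamma}D_\Gamma w(q+\ell)}{\sum_{\ell\in\Lambda_\Gamma}w(q+\ell)} .
$$

This depends only on the links of $\Gamma$. Writing $g_Q$ for the product over the components of $Q$, we have exactly

$$
Z(\rho)=\sum_{{\rm div}\,n=\rho}w(q)\sum_Qg_Q(q). \tag{7}
$$

To bound $g_\Gamma$, split $q=q_\parallel+q_\perp$, with $q_\parallel$ in the span of $\Lambda_\Gamma$. Poisson summation gives

$$
\sum_{\ell}w(q+\ell)=\kappa\,w(q_\perp)\sum_{\xi}\exp\!\left(-2\pi^2|\xi|^2/\beta+2\pi i\,\xi\cdot q\right), \tag{8}
$$

where $\kappa>0$ and $\xi$ runs over the dual lattice in that span.

The integers $k_p=\xi\cdot\partial p$, $p\in\Gamma$, determine $\xi$, and $\sum_pk_p^2\le16|\xi|^2$. The operator $D_p$ multiplies the term $\xi$ by $\hat\mu(k_p)-1$. By (3), the numerator of $g_\Gamma$ is at most

$$
\kappa\,w(q_\perp)\Big(T\sum_{k\in\mathbb Z}k^2\exp(-\pi^2k^2/8\beta)\Big)^{|\Gamma|}\le\kappa\,w(q_\perp)\,(47\lambda^2\beta)^{|\Gamma|}
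$$

in absolute value. Here we used $z^2\exp(-z)\le0.55$ and $\sum_{k\ne0}k^{-2}=\pi^2/3$.

For the denominator, write $q_\parallel=\sum_{p\in\Gamma}c_p\,\partial p$. Subtract independent random integers from the $c_p$ so that each has mean zero and variance at most $\frac14$. Since $|\partial p|^2\le4$, some $v\equiv q_\parallel \pmod{\Lambda_\Gamma}$ has $|v|^2\le|\Gamma|$. Pairing $\ell$ with $-\ell$ gives

$$
\sum_\ell w(v+\ell)\ge w(v)\sum_\ell w(\ell)\ge\kappa\exp(-\beta|\Gamma|/2),
$$

where the last step uses (8) at $q=0$. Hence, for all $q$,

$$
|g_\Gamma(q)|\le\zeta^{|\Gamma|},\qquad \zeta=47\lambda^2\beta\exp(\beta/2), \tag{9}
$$

and $\zeta<1$ by (5).

The second step is to take two replicas and pass to sum and difference variables, as Ginibre did for spin systems [12]. Let $n$ and $n'$ have divergences $(k+m)\eta$ and $(k-m)\eta$. Put $\sigma=n+n'$ and $u=(n-n')/2$. Then ${\rm div}\,\sigma=2k\eta$ whatever the value of $m$, while $u$ runs over the flows in $\sigma/2+\mathbb Z^{\rm links}$ with ${\rm div}\,u=m\eta$.

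Multiply two copies of (7) and group the terms by the components of $Q\cup Q'$. This gives

$$
Z((k+m)\eta)\,Z((k-m)\eta)=\sum_\sigma\exp\!\left(-\beta|\tfrac12\sigma-b|^2\right)\sum_{{\rm div}\,u=m\eta}\exp(-\beta|u|^2)\sum_{\mathcal S}\prod_{\Gamma\in\mathcal S}G_\Gamma(u). \tag{10}
$$

Here $\mathcal S$ runs over families of mutually compatible polymers, and

$$
G_\Gamma(u)=\sum_{Q\cup Q'=\Gamma}g_Q(\tfrac12\sigma-b+u)\;g_{Q'}(\tfrac12\sigma-b-u).
$$

This function is even in $u$ and depends only on the links of $\Gamma$. By (9), $|G_\Gamma|\le(2\zeta+\zeta^2)^{|\Gamma|}\le(3\zeta)^{|\Gamma|}$.

The third step turns the signed sum over $\mathcal S$ into a positive one. Set $r=1/500$ and $\psi_\Gamma=G_\Gamma/r^{|\Gamma|}$, so that $G_\Gamma=r^{|\Gamma|}(1+\psi_\Gamma)-r^{|\Gamma|}$. Expanding the product gives

$$
\sum_{\mathcal S}\prod_{\Gamma\in\mathcal S}G_\Gamma=\sum_{\mathcal S}Y(\mathcal S)\prod_{\Gamma\in\mathcal S}r^{|\Gamma|}\,(1+\psi_\Gamma). \tag{11}
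$$

The coefficient $Y(\mathcal S)$ is the partition function of the polymers compatible with all of $\mathcal S$, with activities $-r^{|\Gamma|}$. It does not depend on $u$ or $m$.

By the theorem of Kotecký and Preiss [13], such a partition function is nonzero if, for every $\Gamma$, the sum of $r^{|\Gamma'|}\exp|\Gamma'|$ over all $\Gamma'$ incompatible with $\Gamma$ is at most $|\Gamma|$. An incompatible $\Gamma'$ contains one of at most $48|\Gamma|$ plaquettes. Each plaquette has at most 44 neighbors, so it lies in at most $(44\exp1)^{N-1}\le120^{N-1}$ polymers of size $N$ [14]. The sum is therefore at most

$$
48|\Gamma|\sum_{N\ge1}120^{N-1}(2.72/500)^N<|\Gamma| .
$$

The criterion still holds when all activities are scaled down to zero, so $Y(\mathcal S)>0$ by continuity.

Let $U_\Gamma$ be the set of ordinary sites of $\Gamma$. It is connected, since a plaquette stays connected when one terminal is removed, and $|U_\Gamma|\le4|\Gamma|$. By (5) and (9),

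$$
X\equiv1500\,\zeta\exp(4\beta)\le10^{-3}\beta\exp(-\beta)\le10^{-3}\big(1-\exp(-\beta)\big).
$$

It follows that

$$
6|U_\Gamma|\exp(\beta|U_\Gamma|)\,\sup|\psi_\Gamma|\le24|\Gamma|X^{|\Gamma|}\le24X\le1-\exp(-\beta). \tag{12}
$$

In particular $1+\psi_\Gamma>0$.

By (10) and (11), it now suffices to prove $z(1)\le z(0)$ for each fixed $\sigma$ and $\mathcal S$, where

$$
z(m)=\sum_{{\rm div}\,u=m\eta}\exp(-\beta|u|^2)\prod_{\Gamma\in\mathcal S}\big(1+\psi_\Gamma(u)\big). \tag{13}
$$

The symmetry $u\to-u$ gives $z(m)=z(-m)$. So we need only show that $z$ is log-concave.

The fourth step proves this, using the following results of Brändén and Huh [9].

- A homogeneous polynomial with nonnegative coefficients is *Lorentzian* exactly when its support is M-convex and each of its quadratic derivatives has a Hessian with at most one positive eigenvalue (Theorem 2.25). The set of all monomials of a given degree is M-convex.
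- Lorentzian polynomials are closed under limits, derivatives, setting a variable to zero, and products (Theorem 2.10 and Corollary 2.32).
- Let $\mathcal N$ be the linear map that divides each monomial $\mathbf z^a$ by $\prod_ia_i!$. If $\mathcal N(P)$ and $\mathcal N(P')$ are Lorentzian, so is $\mathcal N(PP')$ (Corollary 3.8).

Consider a summable function $f\ge0$ on a translate of $\mathbb Z^d$, supported on the hyperplane $\sum_ia_i=0$. We call $f$ Lorentzian if $\mathcal N\big(\sum_{a\ge c}f(a)\,\mathbf z^{a-c}\big)$ is Lorentzian or zero for every point $c$ of that translate. Two facts follow.

(i) If $f$ is positive on the hyperplane, it is Lorentzian exactly when the matrix $f(\alpha+\delta_i+\delta_j)$ has at most one positive eigenvalue for every $\alpha$ with $\sum_i\alpha_i=-2$. These matrices are the Hessians just mentioned. For $d=2$ the condition is log-concavity.

(ii) The property is preserved by setting a coordinate to zero, by adjoining a coordinate that is held at zero, and by convolution. Indeed, raising $c$ is a differentiation, and fixing $a_i=c_i$ sets a variable to zero. Adjoining a coordinate multiplies the polynomial by a monomial. For a convolution, truncate both factors from below, apply Corollary 3.8, and let the truncation tend to $-\infty$.

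Divide the ordinary sites into *blocks*. These are the sets $U_\Gamma$ with $\Gamma\in\mathcal S$, and the remaining single sites, for which we put $\psi=0$. A *leg* of a block $U$ is a link with exactly one end in $U$, so there are at most $6|U|$ legs. Let $a_i$ be the value of $u$ flowing into $U$ along leg $i$, and let $x_i$ be the end of that leg in $U$. Define

$$
f_U(a)=\exp(-\tfrac12\beta|a|^2)\sum_{u}\exp(-\beta|u|^2)\,(1+\psi). \tag{14}
$$

The sum is over the flows on the internal links of $U$ with ${\rm div}\,u=\sum_ia_i\delta_{x_i}$. Each leg thus brings half of its Gaussian weight into the block. The function $\psi$ depends only on internal links and legs. Since $U$ is connected and $\sigma$ is conserved at ordinary sites, $f_U$ is positive on the whole hyperplane $\sum_ia_i=0$.

We claim that $f_U$ is Lorentzian. Let $\varphi(\rho)$ be the sum of $\exp(-\beta|u|^2)$ over internal flows with divergence $\rho$. It is a convolution of log-concave functions, one for each link, so it is Lorentzian by (i) and (ii). Fix $\alpha$ and put $\rho_0=\sum_i\alpha_i\delta_{x_i}$. The matrix

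$$
W_{ij}=\varphi(\rho_0+\delta_{x_i}+\delta_{x_j})
$$

then has at most one positive eigenvalue, since repeating or deleting indices cannot create another.

Let $\gamma$ be the unit flow along a shortest path in $U$ from $x_i$ to $x_j$. Shifting $u$ by $\pm\gamma$ and using the Cauchy–Schwarz inequality gives

$$
\frac{W_{ii}W_{jj}}{W_{ij}^2}=\exp(-2\beta|\gamma|^2)\,\big\langle\exp(-2\beta u\cdot\gamma)\big\rangle\big\langle\exp(2\beta u\cdot\gamma)\big\rangle\ge\exp(-2\beta|U|),
$$

where the averages are over the flows counted by $W_{ij}$. So $\hat W_{ij}=W_{ij}/(W_{ii}W_{jj})^{1/2}$ has unit diagonal and entries at most $\exp(\beta|U|)$.

From (14), with $d_i=\exp(-\beta(\alpha_i+\frac12))$,

$$
f_U(\alpha+\delta_i+\delta_j)=\exp(-\tfrac12\beta|\alpha|^2)\;d_id_j\,\exp(-\beta\mathbf 1_{i=j})\;W_{ij}\,(1+\tau_{ij}),\qquad|\tau_{ij}|\le\sup|\psi| .
$$

After a positive diagonal rescaling, this symmetric matrix becomes

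$$
\hat W-\big(1-\exp(-\beta)\big)I+B,\qquad |B_{ij}|\le\exp(\beta|U|)\sup|\psi| .
$$

By (12), $\|B\|\le1-\exp(-\beta)$. The matrix is thus $\hat W$ plus a negative semidefinite matrix, and has at most one positive eigenvalue. This proves the claim.

It remains to join the blocks. Attach a coordinate to each terminal, and one to the midpoint of each link that is not internal to a block. Regard $f_U$ as a function of the midpoint coordinates of its legs. For each link that ends at a terminal, include also the Lorentzian function $(a,-a)\mapsto\exp(-\beta a^2/2)$ of its midpoint and terminal coordinates.

Now convolve all these functions. A midpoint coordinate becomes the net flow away from that midpoint, and a terminal coordinate becomes ${\rm div}\,u$ at that terminal. Set every coordinate to zero except those of $x$ and $y$. The result is the function $(m,-m)\mapsto z(m)$ of Eq. (13). It is Lorentzian by (ii), and hence log-concave by (i).

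Therefore $z(1)\le z(0)$. Summing over $\sigma$ and $\mathcal S$ gives $Z((k+1)\eta)\,Z((k-1)\eta)\le Z(k\eta)^2$, which is the theorem. ∎

We next derive the consequences, starting with the tilt symmetry. Put a unit resistor on each link and let $h$ be the electric current with ${\rm div}\,h=k\eta$. It is orthogonal to every divergence-free flow, and $|h|^2=k^2R_{xy}$, where $R_{xy}$ is the effective resistance. Choose an integer flow $\gamma$ with the same divergence and substitute $n=\gamma+n_0$ in (2). For divergence-free $b$ this gives

$$
F_{xy}(k;b)=2\pi^2\lambda^2k^2R_{xy}+F_{xy}(0;\,b+h-\gamma).
$$

The plaquettes span the divergence-free flows, so adding $h-\gamma$ to $b$ is a fixed shift of $A$. The function $F_{xy}(0;b)$ has period $2\pi$ in each $A_{IJ}$, so the shift does not change its average. Hence

$$
\big[F_{xy}(k+m)+F_{xy}(k-m)-2F_{xy}(k)\big]_{\rm av}=4\pi^2\lambda^2m^2R_{xy}. \tag{15}
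$$

By the theorem, the bracket is nonnegative in every sample. Statement (a) follows because $R_{st}=(L+1)/L^2$. Statement (c) follows because the resistance between any two sites of a three-dimensional cube is bounded independently of $L$ [15], and adding $s$ and $t$ can only lower it.

For (b), let $\chi$ be the flow equal to 1 on every upward link. It carries flux $L^2$ and satisfies $C^{\mathsf T}\chi=0$. Also $\chi\cdot n=(L+1)k$ when $n$ carries flux $k$. The substitution $n\to n+\chi$ in (2) gives

$$
F(k+L^2)-F(k)=2\pi^2\lambda^2\big\{2(L+1)k-2\chi\cdot b+L^2(L+1)\big\}.
$$

The sum of $L^2$ consecutive values of $\Delta$ therefore telescopes to $4\pi^2\lambda^2(L+1)$, and each term is nonnegative.

For (d), the right side of (15) is at most $\epsilon T$ for the stated $m$. By Markov's inequality, the bracket is at most $T$ with probability at least $1-\epsilon$. Convexity ensures that some applied field makes $k$ a minimum of the free energy. In that field, convexity also shows that all $2m+1$ values of the flux within $m$ of $k$ lie within $T$ of the minimum. Each has at least $\exp(-1)$ times the largest probability, which gives (d).

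Some lower limit on $T$ is unavoidable in a theorem about all samples. To see this, take the Villain model with $L=5$. Let $\gamma_1$ be a straight path from $s$ to $t$. Let $\gamma_2$ be a self-avoiding path from $s$ to $t$ that meets $\gamma_1$ only at the terminals. Choose it so that exactly one plaquette contains a link of each path, with $\gamma_2$ running downward there. Put $b=(\gamma_1+\gamma_2)/2$.

The conserved flows that minimize $|n-b|^2$ are $0$, $\gamma_1$, $\gamma_2$ and $\gamma_1+\gamma_2$, and all others are higher by at least 1. For small $\lambda$ these four remain the ground states for $k=0,1,2$. So, as $T\to0$,

$$
\Delta(1)\to4\pi^2\lambda^2\,\gamma_1\cdot(1+\lambda^2CC^{\mathsf T})^{-1}\gamma_2=-4\pi^2\lambda^4+O(\lambda^6)<0 .
$$

To conclude, at fixed nonzero $\lambda$ and $T\ge T_0$, the gauge glass has no flux-line stiffness. The exponent is exactly $\theta=-1$, in agreement with the estimate at $\lambda=0$, $T=0$ [4]. Statement (b) gives an $O(1/L)$ bound for most values of the net flux under *any* distribution of the $A_{IJ}$. It therefore includes weak disorder and a net field, whose equivalence to the gauge glass had to be assumed in Ref. [2]. For small $\lambda$ the clean system orders at $T\approx0.33\times4\pi^2\lambda^2$ [3]. The temperature $T_0$ is smaller than this by a factor of order $1/\ln(1/\lambda)$.

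The result has three limitations. First, the constants have not been optimized, and $T_0$ falls below the clean transition only for $\lambda\lesssim10^{-8}$. Second, we have measured stiffness by the flux-line free energy, and have not bounded the antiperiodic twist energy of Ref. [2] or the linear resistance. Third, we have not excluded a glass phase below $T_0$, or at larger $\lambda$. The example above shows that reaching $T=0$ will require an argument about typical samples.
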